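\documentclass[pra,twocolumn,amsmath,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Divisibility and information backflow in mixtures of noninvertible qudit dynamical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invertible dynamical maps obtained by mixing $d+1$ noninvertible generalized Pauli maps, and quantify the fraction that is Markovian. For qubits, all such mixtures are known to be P divisible, and the CP-divisible fraction has been computed. We show that for $d\ge3$, CP divisibility, P divisibility and the absence of information backflow select three sets of different measure, none of which has full measure. For large $d$, the respective fractions are $e^{-\ell}d^{-d}[1+O(1/d)]$, $(2/d)^de^{o(d)}$ and $d^{-d/2}e^{O(d)}$, where $\ell\in(0,1]$ is fixed by the decoherence function. For $d=3$ and $d=4$ we obtain necessary and sufficient conditions for P divisibility with arbitrary decay rates. The results also cover mixtures of semigroups, and give a negative answer to the question of whether these are always P divisible.
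\end{abstract}
\maketitle

\section{Introduction}
A quantum system coupled to an environment loses information to it, and some of this information may return later. Deciding when this happens is the subject of quantum non-Markovianity~\cite{rivasreview,breuerreview}. One of the simplest sources of such memory is classical uncertainty about which of several noise processes is acting, that is, a convex combination of dynamical maps.

A dynamical map is a continuous family $\mathcal E(t)$, $t\ge0$, of completely positive (CP) trace-preserving maps with $\mathcal E(0)=\id$. If it is invertible at all times, the evolution from $t_1$ to $t_2\ge t_1$ is given by the propagator
\begin{equation}
V(t_2,t_1)=\mathcal E(t_2)\mathcal E(t_1)^{-1}.
\end{equation}
A time at which the inverse does not exist is a singular point. Jagadish, Srikanth and Petruccione~\cite{source} call the noninvertibility type I if the trajectories that merge there stay at a fixed point, and type II if they separate again.

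We use three criteria of Markovianity. The map is CP divisible if every propagator is CP~\cite{rhp}, and P divisible if every propagator is positive~\cite{degree}. It is free of information backflow, or Markovian in the sense of Breuer, Laine and Piilo (BLP)~\cite{blp}, if the trace distance between any two evolving states is nonincreasing. Each property implies the next. We write $\|\cdot\|_p$ for the Schatten norms.

For qubits, the Markovian region in the simplex of mixtures of Pauli semigroups was determined in~\cite{megier,jsp2020}, and mixtures of noninvertible Pauli maps were analyzed in~\cite{siu2022}. Our starting point is Ref.~\cite{source}. It computes the fraction of CP-indivisible maps among the invertible mixtures of three type II Pauli maps, and shows that all these mixtures are P divisible.

Less is known for the generalized Pauli maps~\cite{nathanson,cs2016} in dimension $d\ge3$. Mixing noninvertible maps can produce a semigroup~\cite{siu2021}, and the fraction of invertible mixtures was found in~\cite{jsp2022}. For mixtures of semigroups, Siudzi\'nska and Chru\'sci\'nski~\cite{sc2020} derived the inequalities for the CP-divisible region, but not its measure. They left open whether all such mixtures are P divisible, and asked for a characterization of those that are. The conditions for P divisibility collected in~\cite{ss2024} are either only necessary or only sufficient. Recent work on wider classes of mixtures concerns semigroups and eternally negative rates~\cite{li2023,xu2026}, and the rarity of Markovian dynamics has been examined for two-time processes in~\cite{backer}.

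In this article, we extend the measure of Ref.~\cite{source} to every dimension in which generalized Pauli maps exist, and to all three criteria. We find the asymptotic value of the CP-divisible fraction, the P-divisible fraction up to a subexponential factor, and the backflow-free fraction up to an exponential factor. We also answer the first question of~\cite{sc2020} for all $d\ge3$, and the second for $d=3$ and $d=4$.

Section~\ref{sec:mix} introduces the mixtures and states the main result. In Sec.~\ref{sec:criteria}, we reduce each criterion to a property of one generator and derive conditions on its rates. These are used in Sec.~\ref{sec:measure} to evaluate the three fractions. Section~\ref{sec:conclusion} discusses the results and the questions that remain.

\section{Convex combinations of noninvertible generalized Pauli dynamical maps}
\label{sec:mix}
Put $n=d+1$, and let $\{\ket{\alpha,k}\}_{k=0}^{d-1}$, $\alpha=1,\dots,n$, be any complete set of mutually unbiased bases (MUBs) of $\mathbb C^d$. Such a set exists whenever $d$ is a prime power~\cite{wootters}. With $P_{\alpha k}=\ket{\alpha,k}\bra{\alpha,k}$, define
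\begin{equation}
\Phi_\alpha(X)=\sum_kP_{\alpha k}XP_{\alpha k},\qquad \Phi_0(X)=\frac{\tr X}{d}\,I,
\end{equation}
and $\Pi_\alpha=\Phi_\alpha-\Phi_0$. Unbiasedness means that the $\Pi_\alpha$ are mutually orthogonal projections of rank $d-1$ for the Hilbert--Schmidt inner product. Hence $\Phi_0+\sum_\alpha\Pi_\alpha=\id$.

Let $U_\alpha=\sum_ke^{2\pi ik/d}P_{\alpha k}$. The input maps are
\begin{align}
\mathcal E_\alpha(t)[\rho]&=[1-q(t)]\rho+\frac{q(t)}{d-1}\sum_{k=1}^{d-1}U_\alpha^k\rho\, U_\alpha^{-k}\nonumber\\
&=[1-u(t)]\rho+u(t)\Phi_\alpha(\rho),
\end{align}
where $u=dq/(d-1)$. As in~\cite{source,jsp2022}, the decoherence function is $q(t)=(1-e^{-ct})/m$, with $m\ge1$ and $c>0$. The output map is
\begin{equation}
\tilde{\mathcal E}(t)=\sum_\alpha x_\alpha\mathcal E_\alpha(t)=\Phi_0+\sum_\alpha\lambda_\alpha(t)\Pi_\alpha,
\end{equation}
where $x$ is a probability vector and $\lambda_\alpha(t)=1-(1-x_\alpha)u(t)$.

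We write $\lambda_\alpha$ and $u_\infty$ for the limits as $t\to\infty$. The sum
\begin{equation}
\ell=\sum_\alpha\lambda_\alpha=d+1-\frac{d^2}{(d-1)m}
\end{equation}
does not depend on $x$, and we use it in place of $m$. Throughout, we take
\begin{equation}
0<\ell\le1,\quad\text{i.e.,}\quad\frac{d^2}{d^2-1}<m\le\frac d{d-1}.
\end{equation}
For $\ell<1$ we have $u_\infty>1$, and the inputs have a type II singularity at the time when $u=1$. For $d=2$ this is the range $4/3<m<2$ of Ref.~\cite{source}. At $\ell=1$ the inputs are semigroups.

Suppose that some $\lambda_\alpha$ is negative. The trace distance between the images of $P_{\alpha0}$ and $P_{\alpha1}$ is $|\lambda_\alpha(t)|$, which falls to zero and then revives. Thus every noninvertible output is non-Markovian by all three criteria.

Apart from a null set, the invertible outputs are those with all $\lambda_\alpha>0$, and we consider only these from now on. Every positive vector $\lambda$ with sum $\ell$ occurs, since $x_\alpha=1-(1-\lambda_\alpha)/u_\infty>0$. The uniform measure on $x$ therefore makes $\lambda/\ell$ uniform on the probability simplex. These outputs occupy the fraction $\Delta_{\rm invert}=(\ell/u_\infty)^d$ of all mixtures~\cite{jsp2022}.

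Let $F_{\rm CP}$, $F_{\rm P}$ and $F_{\rm BLP}$ be the fractions of the invertible outputs that are CP divisible, P divisible and free of backflow. Multiplying by $\Delta_{\rm invert}$ gives the fractions among all mixtures. In this notation, Ref.~\cite{source} evaluates $1-F_{\rm CP}$ for $d=2$ and shows that $F_{\rm P}=F_{\rm BLP}=1$ there. Our main result is the following.

\begin{theorem}\label{thm:main}
The three fractions are nonincreasing in $\ell$, and for every $d\ge3$,
\begin{equation}
0<F_{\rm CP}<F_{\rm P}<F_{\rm BLP}<1.
\label{eq:strict}
\end{equation}
As $d\to\infty$,
\begin{align}
F_{\rm CP}&=e^{-\ell}\,d^{-d}\,[1+O(1/d)],\label{eq:mainCP}\\
F_{\rm P}&=(2/d)^d\exp[O(d^{11/12}\ln d)],\label{eq:mainP}\\
F_{\rm BLP}&=d^{-d/2}\exp[O(d)].\label{eq:mainBLP}
\end{align}
These estimates are two-sided, with implied constants independent of $\ell$ and of the choice of MUBs.
\end{theorem}

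The proof is completed in Sec.~\ref{sec:measure}. There, Eq.~(\ref{eq:exact}) also gives $F_{\rm CP}$ exactly for every $d$, and $F_{\rm P}$ exactly for $d=3,4$.

\section{Criteria for divisibility and information backflow}
\label{sec:criteria}

\subsection{Reduction to a single generator}
The qubit calculation of~\cite{source} uses the fact that a decay rate which has turned negative stays negative. A similar reduction to late times holds for all three criteria. Define
\begin{equation}
\mathcal G=-\sum_\alpha\mu_\alpha\Pi_\alpha=\sum_\alpha\gamma_\alpha(\Phi_\alpha-\id),
\label{eq:G}
\end{equation}
where
\begin{equation}
\mu_\alpha=\frac1{\lambda_\alpha}-1>0,\qquad\gamma_\alpha=\frac1d\sum_\beta\mu_\beta-\mu_\alpha.
\label{eq:mugamma}
\end{equation}
Conversely, $\mu_\alpha=\sum_{\beta\ne\alpha}\gamma_\beta$. Comparing eigenvalues shows that
\begin{equation}
\tilde{\mathcal E}(t)=(\id-e^{-ct}\mathcal G)(\id-\mathcal G)^{-1}.
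\label{eq:resolvent}
\end{equation}

Among the maps that preserve trace and Hermiticity, let $\mathcal C$ be one of three classes: the CP maps, the positive maps, or the maps that do not increase the trace norm of any traceless Hermitian matrix. Each class is closed, convex, stable under composition, and contains $\id$. An invertible dynamical map meets one of our criteria exactly when all its propagators lie in the corresponding class. For the BLP criterion, this is because every traceless Hermitian matrix is a multiple of a difference of two states.

\begin{lemma}\label{lem:end}
All propagators of $\tilde{\mathcal E}(t)$ lie in $\mathcal C$ if and only if $e^{s\mathcal G}\in\mathcal C$ for all $s\ge0$. In that case $(\id-\theta\mathcal G)^{-1}\in\mathcal C$ for all $\theta>0$.
\end{lemma}
\begin{proof}
With $\theta_i=e^{-ct_i}$, Eq.~(\ref{eq:resolvent}) gives
\begin{equation}
V(t_2,t_1)=\frac{\theta_2}{\theta_1}\,\id+\Big(1-\frac{\theta_2}{\theta_1}\Big)(\id-\theta_1\mathcal G)^{-1}.
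\label{eq:prop}
\end{equation}
If the semigroup lies in $\mathcal C$, so does the average $(\id-\theta\mathcal G)^{-1}=\int_0^\infty e^{-s}e^{s\theta\mathcal G}ds$, and hence so does the convex combination (\ref{eq:prop}). Conversely, if all propagators lie in $\mathcal C$, letting $t_2\to\infty$ gives $(\id-\theta\mathcal G)^{-1}\in\mathcal C$ for $0<\theta\le1$. Then $e^{s\mathcal G}=\lim_{k\to\infty}(\id-s\mathcal G/k)^{-k}\in\mathcal C$.
\end{proof}

The operators $U_\alpha^k$, $1\le k\le d-1$, form an orthogonal basis of the traceless matrices. So Eq.~(\ref{eq:G}) is a generator in canonical form, and the output is CP divisible if and only if all $\gamma_\alpha\ge0$~\cite{gks}.

\subsection{P divisibility}
Kossakowski's theorem~\cite{kossakowski} states that a generator $\mathcal G$ which preserves Hermiticity and annihilates the trace yields a positive semigroup if and only if $\bra\phi\mathcal G(\ket\psi\bra\psi)\ket\phi\ge0$ for all orthonormal pairs $\psi,\phi$. For such a pair, put
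\begin{equation}
a_{\alpha k}=|\braket{\alpha,k|\psi}|^2,\qquad b_{\alpha k}=|\braket{\alpha,k|\phi}|^2,
\end{equation}
and
\begin{equation}
w_\alpha=\sum_ka_{\alpha k}b_{\alpha k}=\big\|\Pi_\alpha(\ket\psi\bra\phi)\big\|_2^2.
\label{eq:w}
\end{equation}
Since $\ket\psi\bra\phi$ is traceless, $w$ is a probability vector. Let $W$ be the set of all these vectors. The criterion becomes
\begin{equation}
\sum_\alpha\gamma_\alpha w_\alpha\ge0\quad\text{for all }w\in W.
\label{eq:Pcond}
\end{equation}

The vectors in $W$ cannot be too concentrated. For the projector $P=\ket\psi\bra\psi+\ket\phi\bra\phi$, we have
\begin{equation}
4w_\alpha\le\sum_k(a_{\alpha k}+b_{\alpha k})^2=\frac4d+\|\Pi_\alpha P\|_2^2,
\label{eq:ab}
\end{equation}
and $\sum_\alpha\|\Pi_\alpha P\|_2^2=2-4/d$. It follows that
\begin{equation}
\sum_\alpha\max\Big\{w_\alpha-\frac1d,0\Big\}\le\frac12-\frac1d.
\label{eq:excess}
\end{equation}

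The next result holds for arbitrary real rates. Applied at each instant, it therefore tests the P divisibility of any invertible generalized Pauli dynamical map with continuous rates $\gamma_\alpha(t)$.

\begin{theorem}\label{thm:P}
Label the bases so that $\gamma_1\le\dots\le\gamma_n$.

(i) Condition (\ref{eq:Pcond}) implies $d\gamma_1+\gamma_2+\dots+\gamma_n\ge0$.

(ii) It holds if $\frac d2\gamma_1+\sum_{j=2}^n\zeta_j\gamma_j\ge0$, where $\zeta_j=\min\{1,\max\{0,\frac d2+2-j\}\}$.

(iii) For $d=3$, it holds if and only if
\begin{equation}
\sum_\alpha\gamma_\alpha\ge\Big(\sum_\alpha\gamma_\alpha^2\Big)^{1/2}.
\label{eq:qutrit}
\end{equation}

(iv) For $d=4$, it holds if and only if
\begin{equation}
2\gamma_1+\gamma_2+\gamma_3\ge0.
\label{eq:ququart}
\end{equation}
\end{theorem}
\begin{proof}
(i) Take $\psi,\phi=(\ket{1,0}\pm e^{i\varphi}\ket{1,1})/\sqrt2$. Then $w_1=1/2$. For $\alpha\ne1$, unbiasedness gives $a_{\alpha k}b_{\alpha k}=d^{-2}\sin^2(\varphi+\varphi_{\alpha k})$ for some phases $\varphi_{\alpha k}$. The average of $w_\alpha$ over $\varphi$ is thus $1/(2d)$, and averaging Eq.~(\ref{eq:Pcond}) gives the claim.

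(ii) By Eq.~(\ref{eq:excess}),
\begin{equation}
w_1+\dots+w_k\le\min\Big\{1,\frac12+\frac{k-1}d\Big\}.
\label{eq:partial}
\end{equation}
Insert this in
\[
\sum_\alpha\gamma_\alpha w_\alpha=\gamma_n-\sum_{k=1}^d(w_1+\dots+w_k)(\gamma_{k+1}-\gamma_k).
\]
The resulting lower bound is $\frac12\gamma_1+\frac1d\sum_{j\ge2}\zeta_j\gamma_j$.

For $d=3$ and $d=4$, the complete set of MUBs is unique up to phases, relabeling, and a global unitary or antiunitary transformation~\cite{brierley}. These operations can only permute the coordinates of $W$. We may therefore use the standard bases, whose labels below need not follow the order of the rates.

(iii) Let $\omega=e^{2\pi i/3}$ and $\ket{\alpha,k}=3^{-1/2}\sum_j\omega^{\alpha j^2+kj}\ket j$ for $\alpha=1,2,3$, and let $\ket{4,k}=\ket k$. Put $T_{ij}=(\psi_i\phi_j+\psi_j\phi_i)/2$, with indices modulo 3. For $\alpha\le3$, substituting $(i,j)=(l+h,l-h)$ gives
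\begin{multline}
\braket{\alpha,k|\psi}\braket{\alpha,k|\phi}\\
=\frac13\sum_l\omega^{\alpha l^2+kl}\big(T_{ll}+2\omega^\alpha T_{l+1,l-1}\big).
\end{multline}
Define vectors in $\mathbb C^2$ by $\tau_l=(T_{ll},\sqrt2\,T_{l+1,l-1})$, $s_4=(1,0)$, and $s_\alpha=(1,\sqrt2\,\omega^{-\alpha})/\sqrt3$ for $\alpha\le3$. By Parseval's identity, $w_\alpha=\sum_l|\braket{s_\alpha|\tau_l}|^2$ for $\alpha\le3$, and the same is immediate for $\alpha=4$. Hence
\begin{equation}
\sum_\alpha\gamma_\alpha w_\alpha=\sum_l\bra{\tau_l}M\ket{\tau_l},\quad M=\sum_\alpha\gamma_\alpha\ket{s_\alpha}\bra{s_\alpha}.
\end{equation}
So $M\ge0$ is sufficient. It is also necessary. Indeed, the orthogonal vectors $\psi=(0,1,-1)/\sqrt2$ and $\phi=(\phi_0,\phi_1,\phi_1)$ give $\tau_0=0$ and $\tau_1=-\tau_2=(\phi_1/\sqrt2,-\phi_0/2)$, which can point in any direction of $\mathbb C^2$.

A Hermitian $2\times2$ matrix is positive semidefinite exactly when $\tr M\ge(\tr M^2)^{1/2}$. Since $|\braket{s_\alpha|s_\beta}|^2=1/3$ for $\alpha\neq\beta$, we have $\tr M=\sum\gamma_\alpha$ and $\tr M^2=\frac23\sum\gamma_\alpha^2+\frac13(\sum\gamma_\alpha)^2$. This gives Eq.~(\ref{eq:qutrit}).

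(iv) Sufficiency is (ii). For necessity, we show that $W$ contains every permutation of $(\frac12,\frac14,\frac14,0,0)$. The range of $\Pi_\alpha$ is spanned by a triple $\mathcal S_\alpha$ of two-qubit Pauli operators:
\begin{gather*}
\mathcal S_1=\{ZI,IZ,ZZ\},\quad\mathcal S_2=\{XI,IX,XX\},\\
\mathcal S_3=\{YI,IY,YY\},\quad\mathcal S_4=\{XY,YZ,ZX\},\\
\mathcal S_5=\{YX,ZY,XZ\}.
\end{gather*}
Any three of these classes contain commuting representatives with product $\pm I$. Listed by class labels, they are
\begin{align*}
123&:ZZ,XX,YY & 124&:ZI,IX,ZX\\
125&:IZ,XI,XZ & 134&:IZ,YI,YZ\\
135&:ZI,IY,ZY & 145&:ZZ,XY,YX\\
234&:XI,IY,XY & 235&:IX,YI,YX\\
245&:XX,YZ,ZY & 345&:YY,ZX,XZ.
\end{align*}
Given distinct $\alpha,\beta,\beta'$, we can thus choose commuting $A\in\mathcal S_\alpha$ and $B\in\mathcal S_\beta$ with $\pm AB\in\mathcal S_{\beta'}$. Any other element $A'$ of $\mathcal S_\alpha$ anticommutes with $B$, since otherwise $B$ would be diagonal in the basis $\alpha$. On the two-dimensional range of $(I+A)/2$, the operators $A'$ and $B$ act as two anticommuting Pauli matrices. Therefore
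\begin{equation}
\tfrac14(I+A)(A'+iB)=\ket\psi\bra\phi
\end{equation}
for some orthonormal pair. Equation~(\ref{eq:w}) gives $w_\alpha=\frac12$ and $w_\beta=w_{\beta'}=\frac14$.
\end{proof}

When exactly $k\le(d+1)/2$ rates are negative, the sufficient condition quoted in~\cite{sc2020,ss2024} reads
\[
[d+2(k-1)]\gamma_1+[d-2(k-1)]\gamma_{k+1}\ge0.
\]
It corresponds to using Eq.~(\ref{eq:partial}) for that one value of $k$, whereas (ii) uses all values at once. The splitting of the symmetric tensor $T$ in the proof of (iii) is an instance of the known decomposition of the symmetric subspace under the Weyl--Heisenberg group~\cite{appleby}.

\subsection{Information backflow}
For a qubit, $\mu_\alpha\ge0$ is enough to exclude backflow. This fails in every higher dimension.

\begin{lemma}\label{lem:blp}
(i) If $d\ge3$ and $\mu_1>25\sum_{\alpha\ge2}\mu_\alpha$, the output shows backflow.

(ii) If there is a $\mu_0>0$ with $|\mu_\alpha-\mu_0|\le\mu_0/\sqrt d$ for all $\alpha$, the output is free of backflow.
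\end{lemma}
\begin{proof}
(i) In the first basis, take
\begin{align*}
\psi&=(\sqrt2,\sqrt2,1,0,\dots,0)/\sqrt5,\\
\phi&=(1,-1,0,\dots,0)/\sqrt2,
\end{align*}
and let $X=\ket\psi\bra\psi-\ket\phi\bra\phi$. Since $e^{s\mathcal G}X$ is traceless, $\|e^{s\mathcal G}X\|_1\ge2\bra\psi e^{s\mathcal G}X\ket\psi$, with equality at $s=0$. Moreover,
\[
\bra\psi\mathcal GX\ket\psi=\sum_\alpha\mu_\alpha\sum_ka_{\alpha k}(b_{\alpha k}-a_{\alpha k}).
\]
The inner sum is $\frac25-\frac9{25}=\frac1{25}$ for $\alpha=1$, and at least $-1$ otherwise. So the trace norm initially increases, and Lemma~\ref{lem:end} applies.

(ii) On traceless matrices, $\mathcal G=-\mu_0\,\id-\mathcal D$ with $\mathcal D=\sum_\alpha(\mu_\alpha-\mu_0)\Pi_\alpha$. We have
\[
\|\mathcal DX\|_1\le\sqrt d\,\|\mathcal DX\|_2\le\mu_0\|X\|_2\le\mu_0\|X\|_1.
\]
Hence $\|e^{s\mathcal G}X\|_1\le e^{-\mu_0s}e^{\mu_0s}\|X\|_1=\|X\|_1$.
\end{proof}

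As an example, mix four qutrit semigroups with weights $x=(0.004,0.332,0.332,0.332)$. Here $\lambda=x$, so $\mu_1=249$ and $\mu_2+\mu_3+\mu_4<7$. This mixture shows backflow, and in particular it is not P divisible.

We also need a necessary condition on the same scale as Lemma~\ref{lem:blp}(ii). Its proof uses the fourth-moment method~\cite{berger}.

\begin{lemma}\label{lem:spread}
Suppose that $\Phi_0+\sum_\alpha\nu_\alpha\Pi_\alpha$, with $0\le\nu_\alpha\le1$, does not increase the trace norm of traceless Hermitian matrices. If $\bar\nu$ is the mean of the $\nu_\alpha$, then $\sum_\alpha(\nu_\alpha-\bar\nu)^2\le43^2$.
\end{lemma}
\begin{proof}
Put $\delta_\alpha=\nu_\alpha-\bar\nu$ and $|\delta|^2=\sum_\alpha\delta_\alpha^2$, and assume $\delta\neq0$. Let $\mathcal D=\sum_\alpha\delta_\alpha\Pi_\alpha=\sum_\alpha\delta_\alpha\Phi_\alpha$. Then $\mathcal D(I)=0$, and $\|\mathcal DX\|_1\le2\|X\|_1$ for traceless Hermitian $X$. Removing the trace and splitting into Hermitian parts each cost a factor of at most 2. Thus $\|\mathcal DX\|_1\le8\|X\|_1$ for all $X$.

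Let $g,h\in\mathbb C^d$ be independent standard complex Gaussian vectors, and put $Y=\mathcal D(\ket g\bra h)$. Then $\mathbb E\|Y\|_1\le8d$. With $D_{ij}=\mathcal D(\ket i\bra j)$, we also have
\begin{equation}
\mathbb E\|Y\|_2^2=\sum_{ij}\|D_{ij}\|_2^2=(d-1)|\delta|^2.
\label{eq:second}
\end{equation}
The four Wick pairings in $\mathbb E\tr(YY^\dagger YY^\dagger)$ give
\begin{align}
\mathbb E\|Y\|_4^4={}&\tr\Big(\sum_{ij}D_{ij}D_{ij}^\dagger\Big)^2+\tr\Big(\sum_{ij}D_{ij}^\dagger D_{ij}\Big)^2\nonumber\\
&+\|J\|_4^4+\|J'\|_4^4,
\label{eq:wick}
\end{align}
where
\begin{align*}
J&=\sum_{ij}\ket i\bra j\otimes D_{ij}=\sum_{\alpha,k}\delta_\alpha P_{\alpha k}^T\otimes P_{\alpha k},\\
J'&=\sum_{ij}\ket j\bra i\otimes D_{ij}=\sum_{\alpha,k}\delta_\alpha P_{\alpha k}\otimes P_{\alpha k}.
\end{align*}

The two sums in Eq.~(\ref{eq:wick}) are unchanged if the matrix units are replaced by another orthonormal operator basis. Using $I/\sqrt d$ and the $U_\alpha^k/\sqrt d$, both equal $\frac{d-1}d|\delta|^2I$. Next, $J$ is the matrix of $\mathcal D$ acting on vectorized operators, so $\|J\|_\infty\le|\delta|$. The identity $\sum_\alpha\Phi_\alpha=\id+d\,\Phi_0$ shows that $\sum_{\alpha,k}P_{\alpha k}\otimes P_{\alpha k}$ is the identity plus the swap, so $\|J'\|_\infty\le2|\delta|$. Finally, $\|J\|_2^2$ and $\|J'\|_2^2$ both equal (\ref{eq:second}). Altogether, $\mathbb E\|Y\|_4^4\le7(d-1)|\delta|^4$.

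By H\"older's inequality,
\begin{equation}
8d\ge\mathbb E\|Y\|_1\ge\frac{(\mathbb E\|Y\|_2^2)^{3/2}}{(\mathbb E\|Y\|_4^4)^{1/2}}\ge\frac{(d-1)|\delta|}{\sqrt7}.
\end{equation}
Hence $|\delta|\le16\sqrt7<43$.
\end{proof}

\section{Measure of the Markovian and non-Markovian sets}
\label{sec:measure}

\subsection{Ordering of the fractions and exact expressions}
Generators of the form (\ref{eq:G}) commute. So, for each class $\mathcal C$, the vectors $\mu$ with $e^{s\mathcal G}\in\mathcal C$ for all $s\geq0$ form a convex cone, and this cone contains $(1,\dots,1)$. At fixed $z=\lambda/\ell$ we have $\ell\mu_\alpha=1/z_\alpha-\ell$. Lowering $\ell$ adds a positive multiple of $(1,\dots,1)$ to this vector, and so preserves Markovianity. This proves the monotonicity in Theorem~\ref{thm:main}.

Every ray in the open positive orthant contains the vector $\mu$ of some output. Indeed, for a positive vector $\mu'$, the sum $\sum_\alpha(1+s\mu'_\alpha)^{-1}$ decreases from $n$ to 0 as $s$ grows from 0, and so takes the value $\ell$. By continuity, any nonempty open cone in the orthant corresponds to a set of outputs of positive measure. For $d\ge3$, consider the cones generated by small neighborhoods of the following points.

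(a) At $\mu=(1,\dots,1)$ all rates are positive, and the output is CP divisible.

(b) At $\gamma=(-\frac12,1,\dots,1)$ the output is CP indivisible. It is P divisible by Theorem~\ref{thm:P}(ii).

(c) Let $\mu=(1+\epsilon,1-\epsilon,\dots,1-\epsilon)$ with $1/(d-1)<\epsilon<1/\sqrt d$. The output is free of backflow by Lemma~\ref{lem:blp}(ii). It is P indivisible by Theorem~\ref{thm:P}(i), because $d\gamma_1+\gamma_2+\dots+\gamma_n=2-2(d-1)\epsilon<0$.

(d) At $\mu=(26d,1,\dots,1)$ the output shows backflow by Lemma~\ref{lem:blp}(i).

All the inequalities used are strict, so they persist nearby. This proves Eq.~(\ref{eq:strict}).

To evaluate the fractions, divide the simplex into $n$ sectors according to which eigenvalue is smallest. In the sector where this is $\lambda_n$, introduce
\begin{equation}
r_j=1-\frac{\lambda_n}{\lambda_j}\in[0,1),\qquad j=1,\dots,d,
\end{equation}
together with $r_n=0$ and
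\begin{equation}
R=\sum_{j=1}^dr_j,\quad N=1+\sum_{j=1}^d\frac1{1-r_j},\quad\kappa=1-\frac\ell N.
\end{equation}
Note that $N=\ell/\lambda_n\ge n$. Under the uniform measure on the simplex, the ratios $\lambda_j/\lambda_n$ have the density $d!\,N^{-n}$. So $r$ has the density $d!\,n^{-n}G(r)$ on this sector, where
\begin{equation}
G(r)=\Big(\frac nN\Big)^n\prod_{j=1}^d(1-r_j)^{-2}.
\end{equation}

In these coordinates, Eq.~(\ref{eq:mugamma}) reads
\begin{equation}
\lambda_n\mu_\alpha=\kappa-r_\alpha,\qquad d\lambda_n\gamma_\alpha=\kappa-R+d\,r_\alpha.
\label{eq:rates}
\end{equation}
The output is therefore CP divisible if and only if
\begin{equation}
R\le\kappa.
\label{eq:CPr}
\end{equation}
At $\ell=1$ this is the inequality of Ref.~\cite{sc2020}. The output is P divisible if and only if
\begin{equation}
R-d\sum_{j=1}^dw_jr_j\le\kappa\quad\text{for all }w\in W.
\label{eq:Pr}
\end{equation}
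Since $\sum_\alpha\gamma_\alpha>0$, Theorem~\ref{thm:P} turns this into
\begin{align}
3\sum_jr_j^2&\le4\kappa^2-2\kappa R+R^2&&(d=3),\label{eq:P3}\\
\max_{i\ne j}(r_i+r_j)&\le\kappa&&(d=4).\label{eq:P4}
\end{align}
Conditions (\ref{eq:CPr}), (\ref{eq:P3}) and (\ref{eq:P4}) take the same form in all sectors. If $\Omega\subset[0,1)^d$ is the region defined by one of them, the corresponding fraction is exactly
\begin{equation}
F=\frac{n!}{n^n}\int_\Omega G(r)\,dr.
\label{eq:exact}
\end{equation}

\subsection{The CP-divisible fraction}
We first estimate the density.

\begin{lemma}\label{lem:G}
If all $r_j\le\frac12$, then $G\ge1$. If $n\ge6$ and $R\le2$, then $G\le C_0$ for an absolute constant $C_0$, and
\begin{equation}
G=e^R+O\Big(\sum_jr_j^2+\frac1d\Big).
\label{eq:Gexp}
\end{equation}
\end{lemma}
\begin{proof}
Put $v_j=r_j/(1-r_j)$ and $v=\sum_jv_j$. Then $N=n+v$ and $G=(1+v/n)^{-n}\prod_j(1+v_j)^2$. The first claim follows from $(1+v/n)^n\le e^v$ and from $(1+v_j)^2\ge e^{v_j}$ for $0\le v_j\le1$.

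If $R\le2$, at most three $r_j$ exceed $\frac12$. Their factors contribute at most $(1+v)^6\le6^6(1+v/n)^n$ to the product. Every other factor is at most $16^{r_j}$. Thus we may take $C_0=6^6\,16^2$.

If some $r_j>\frac12$, then $\sum_jr_j^2>\frac14$, and Eq.~(\ref{eq:Gexp}) follows from boundedness. Otherwise $v\le4$ and $v=R+O(\sum_jr_j^2)$. Expanding the logarithms gives $\ln G=2R-v+O(\sum_jr_j^2+1/d)$, which implies Eq.~(\ref{eq:Gexp}).
\end{proof}

Let $\Omega$ be the region (\ref{eq:CPr}), and let $S_a$ be the simplex $\{r\ge0:R\le a\}$, of volume $a^d/d!$. Since $N\ge n$, $\Omega$ contains $S_{1-\ell/n}$. A point of $\Omega$ with all $r_j\le\frac12$ has $N\le n+2$, and so lies in $S_{1-\ell/(n+2)}$. The remaining points of $\Omega$ lie in $S_1$ and occupy a volume of at most $d\,2^{-d}/d!$, which is negligible because $G\le C_0$.

For both of these values of $a$, we have $a=1-O(1/d)$ and $a^d=e^{-\ell}[1+O(1/d)]$. On $S_a$, the mean of $R$ is $ad/n$ and the mean of $\sum_jr_j^2$ is $2a^2d/[n(n+1)]$. Since $0\le e-e^R\le e(1-R)$, Lemma~\ref{lem:G} shows that the mean of $G$ is $e+O(1/d)$. Equation~(\ref{eq:exact}) now gives
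\begin{equation}
F_{\rm CP}=n^{-d}e^{1-\ell}[1+O(1/d)].
\end{equation}
This is Eq.~(\ref{eq:mainCP}), because $(n/d)^d=e\,[1+O(1/d)]$.

\subsection{The P-divisible fraction}
By Theorem~\ref{thm:P}(i) and Eq.~(\ref{eq:rates}), P divisibility implies $R\le2\kappa\le2$ in every sector. For $n\ge6$, Lemma~\ref{lem:G} then gives
\begin{equation}
F_{\rm P}\le\frac{n!}{n^n}\,C_0\,\frac{2^d}{d!}\le C_0\Big(\frac2d\Big)^d.
\label{eq:Pupper}
\end{equation}

We show that this bound is attained up to a subexponential factor. For this we must verify Eq.~(\ref{eq:Pr}) for all pairs $\psi,\phi$ at once, without a description of $W$. The idea is that $w$ can be estimated accurately from very noisy copies of $\psi$ and $\phi$, which carry only $o(d)$ nats of information about the pair. We implement it with the PAC-Bayesian smoothing method, which was applied to norms of random tensors in~\cite{adenali}.

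\begin{lemma}\label{lem:typical}
Let $\xi_1,\dots,\xi_d$ be independent exponential variables of mean 1. There is an absolute constant $C$ such that, for large $d$ and $\eta=Cd^{-1/12}\ln d$, the following hold simultaneously with probability at least $\frac12$:
\begin{gather}
\max_j\xi_j\le2\ln d,\qquad\Big|\sum_j\xi_j-d\Big|\le\eta d,\label{eq:typ1}\\
\sum_{j=1}^d\xi_jw_j\ge\frac12-\eta\quad\text{for all }w\in W.\label{eq:typ2}
\end{gather}
\end{lemma}
\begin{proof}
By the union bound and Chebyshev's inequality, Eq.~(\ref{eq:typ1}) holds with probability $1-o(1)$.

Set $\sigma^2=d^{-5/6}$. Let $Q_0$ be the law of a pair $g,h\in\mathbb C^d$ whose $2d$ components are independent centered complex Gaussians of variance $\sigma^2$. Let $Q_{\psi\phi}$ be the same law shifted by $(\psi,\phi)$. Their relative entropy is $D(Q_{\psi\phi}\|Q_0)=2/\sigma^2$. Define
\[
\hat w_\alpha=\sum_k\big(|\braket{\alpha,k|g}|^2-\sigma^2\big)\big(|\braket{\alpha,k|h}|^2-\sigma^2\big).
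\]
For fixed $\alpha$, the $2d$ factors are independent under $Q_{\psi\phi}$. Their means are $a_{\alpha k}$ and $b_{\alpha k}$, and their second moments are $(a_{\alpha k}+\sigma^2)^2$ and $(b_{\alpha k}+\sigma^2)^2$. So $\hat w_\alpha$ has mean $w_\alpha$. Writing $e_{\alpha k}=\sigma^2(a_{\alpha k}+b_{\alpha k})+\sigma^4$ and $e_\alpha=(\sum_ke_{\alpha k}^2)^{1/2}$, we find
\[
\operatorname{Var}\hat w_\alpha=\sum_k\big(2a_{\alpha k}b_{\alpha k}e_{\alpha k}+e_{\alpha k}^2\big)\le2w_\alpha e_\alpha+e_\alpha^2.
\]
Summing the equality in Eq.~(\ref{eq:ab}) over $\alpha$ gives $\sum_{\alpha,k}(a_{\alpha k}+b_{\alpha k})^2=6$. Hence
\[
E:=\sum_\alpha e_\alpha\le\sigma^2\sqrt{6n}+\sigma^4n\sqrt d=O(d^{-1/6}).
\]
By the Cauchy--Schwarz inequality and $\sum_\alpha w_\alpha=1$,
\begin{equation}
\sum_\alpha\sqrt{\operatorname{Var}\hat w_\alpha}\le\sqrt{2E}+E=O(d^{-1/12}).
\label{eq:var}
\end{equation}

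Let $\chi(y)=\min\{\max\{y,0\},1/d\}$, and let $f_j$ be the mean of $\chi(\hat w_j)$ under $Q_{\psi\phi}$. Since $\chi$ is 1-Lipschitz, Eq.~(\ref{eq:var}) gives
\begin{equation}
\sum_{j=1}^d|f_j-\chi(w_j)|=O(d^{-1/12}),
\label{eq:bias}
\end{equation}
uniformly in $\psi,\phi$. Also, Eq.~(\ref{eq:excess}) gives $\sum_{\alpha=1}^n\chi(w_\alpha)\ge\frac12+\frac1d$. Dropping the last term,
\begin{equation}
\sum_{j=1}^d\chi(w_j)\ge\frac12.
\label{eq:flat}
\end{equation}

Now put $K=d^{11/12}$ and $H=K\sum_{j=1}^d(1-\xi_j)\chi(\hat w_j)$, which is a function of $\xi$, $g$ and $h$ only. For $s\ge0$ we have $\mathbb Ee^{s(1-\xi_j)}=e^s/(1+s)\le e^{s^2/2}$. Since $0\le\chi\le1/d$, it follows that $\mathbb E_\xi e^H\le e^{K^2/(2d)}$ for every $g,h$. By Fubini's theorem and Markov's inequality, the event
\begin{equation}
\mathbb E_{Q_0}e^H\le4e^{K^2/(2d)}
\label{eq:event}
\end{equation}
has probability at least $\frac34$ over $\xi$. This event does not involve $\psi$ or $\phi$.

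Jensen's inequality gives $\mathbb E_QH\le D(Q\|Q_0)+\ln\mathbb E_{Q_0}e^H$ for every $Q=Q_{\psi\phi}$. On the event (\ref{eq:event}) we therefore have, for all pairs at once,
\begin{equation}
\sum_j(1-\xi_j)f_j\le\frac1K\Big(\frac2{\sigma^2}+\frac{K^2}{2d}+\ln4\Big)\le4d^{-1/12}.
\label{eq:pac}
\end{equation}
If Eq.~(\ref{eq:typ1}) also holds, then $|1-\xi_j|\le2\ln d$. Equations~(\ref{eq:bias}), (\ref{eq:flat}) and (\ref{eq:pac}) then yield
\begin{align*}
\sum_j\xi_jw_j&\ge\sum_j\chi(w_j)-\sum_j(1-\xi_j)\chi(w_j)\\
&\ge\tfrac12-4d^{-1/12}-O(d^{-1/12}\ln d).
\end{align*}
This is Eq.~(\ref{eq:typ2}) for a suitable $C$.
\end{proof}

Let $\mathcal B\subset[0,\infty)^d$ be the set of $\xi$ satisfying Eqs.~(\ref{eq:typ1}) and (\ref{eq:typ2}). The density $e^{-\sum_j\xi_j}$ is at most $e^{-(1-\eta)d}$ on $\mathcal B$, so $\mathcal B$ has volume at least $\frac12e^{(1-\eta)d}$. For $\xi\in\mathcal B$, put
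\begin{equation}
r=\varepsilon\xi,\qquad\varepsilon=\frac2{n(1+4\eta)}.
\end{equation}
For large $d$ all $r_j\le\frac12$, so $G(r)\ge1$. For every $w\in W$,
\begin{equation}
R-d\sum_jw_jr_j\le\varepsilon d\Big(\frac12+2\eta\Big)=\frac dn\le\kappa.
\end{equation}
By Eq.~(\ref{eq:Pr}), all these outputs are P divisible. Using $d!\ge(d/e)^d$, we obtain
\begin{equation}
F_{\rm P}\ge\frac{d!}{n^n}\,\frac{\varepsilon^d}2\,e^{(1-\eta)d}\ge\frac{e^{-5\eta d}}{2e^2n}\Big(\frac2d\Big)^d.
\end{equation}
Together with Eq.~(\ref{eq:Pupper}), this proves Eq.~(\ref{eq:mainP}).

\subsection{The fraction without information backflow}
Here we use $y_\alpha=n\lambda_\alpha/\ell$, so that $\sum_\alpha y_\alpha=n$ and $\ell\mu_\alpha=n/y_\alpha-\ell$. The point $(y_1,\dots,y_d)$ is uniform on a simplex whose volume $n^d/d!$ lies between 1 and $e^n$.

For the lower bound, suppose that $|y_\alpha-1|\le\epsilon=1/(2\sqrt d)$ for all $\alpha$. The numbers $\ell\mu_\alpha$ then lie in an interval of half-width $n\epsilon/(1-\epsilon^2)$, whose center is at least $d/(1-\epsilon^2)$. The ratio of half-width to center is at most $n\epsilon/d\le1/\sqrt d$, so Lemma~\ref{lem:blp}(ii) excludes backflow.

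The volume of this set is $(2\epsilon)^d$ times the probability that a sum of $d$ independent uniform variables on $[-1,1]$ falls in $[-1,1]$. That sum has a symmetric unimodal density on $[-d,d]$, so the probability is at least $1/d$. Therefore
\begin{equation}
F_{\rm BLP}\ge d^{-1}e^{-n}\,d^{-d/2}.
\label{eq:BLPlower}
\end{equation}

For the upper bound, suppose that the output is free of backflow. For $\theta=\ell/(n+\ell)$, the map $(\id-\theta\mathcal G)^{-1}$ has the eigenvalues
\begin{equation}
\frac1{1+\theta\mu_\alpha}=\Big(1+\frac\ell n\Big)p_\alpha,\qquad p_\alpha=\frac{y_\alpha}{1+y_\alpha}.
\end{equation}
By Lemmas~\ref{lem:end} and \ref{lem:spread}, the point $(p_1,\dots,p_d)\in[0,1]^d$ lies within distance 43 of the main diagonal. It is thus confined to a cylinder of length $\sqrt d$ and radius 43.

The unit ball of $\mathbb R^k$ has volume at most $(2\pi e/k)^{k/2}$. The Jacobian of $p\mapsto y$ is $\prod_{j\le d}(1+y_j)^2$, which is at most $4^n$ by the inequality of arithmetic and geometric means. Hence
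\begin{equation}
F_{\rm BLP}\le4^n\sqrt d\;43^{d-1}\Big(\frac{2\pi e}{d-1}\Big)^{(d-1)/2}.
\label{eq:BLPupper}
\end{equation}
Equations~(\ref{eq:BLPlower}) and (\ref{eq:BLPupper}) give Eq.~(\ref{eq:mainBLP}), which completes the proof of Theorem~\ref{thm:main}.

\section{Discussions and Conclusions}
\label{sec:conclusion}
We have quantified the Markovian mixtures of noninvertible generalized Pauli maps, and of the corresponding semigroups, under three criteria. The qubit turns out to be exceptional. There, an invertible mixture can violate CP divisibility only. In every higher dimension a set of positive measure shows information backflow, and for large $d$ nearly all mixtures do.

The criteria also move apart as the dimension grows. P-divisible mixtures outnumber the CP-divisible ones by a factor $2^{d+o(d)}$, and backflow-free mixtures outnumber the P-divisible ones by a factor $d^{d/2}e^{O(d)}$. The decoherence parameter has a much weaker influence. Within the invertible set and for large $d$, it changes the CP-divisible fraction only through the factor $e^{-\ell}$.

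Our exact conditions for P divisibility stop at $d=4$. The error term in Eq.~(\ref{eq:mainP}) and the constants in Eq.~(\ref{eq:BLPupper}) have not been optimized, and these two estimates are informative only for large $d$. Is there a closed condition for P divisibility when $d\ge5$? Does $\sqrt d\,F_{\rm BLP}^{1/d}$ converge, and would its limit depend on the choice of MUBs? What replaces Lemma~\ref{lem:end} when the inputs have different decoherence functions? We leave these questions open.

\end{document}
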